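\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{E1 DECAYS OF THE HIGHER CHARMONIA IN ANY POTENTIAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper derives limits on the E1 transitions of radially excited
quarkonia that depend only on the quark mass and the neighboring energy
levels. They hold for every radial quantum number $N$ and orbital angular
momentum $l$, with no assumption on the shape of the central potential,
provided that these levels interlace. The dipole strength of
$(N,l+1)\to(N,l)$ lies between $(2l+2)\eta$ and $2N+2l+1$, where $\eta$ is
an elementary function of three level spacings. The strength of
$(N+1,l)\to(N,l+1)$ is nonzero and at most $2N$. The upper limits are
attained only by the harmonic oscillator, and the constant in the lower
limit is fixed by the rigid rotor. The results are applied to the decays
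$\psi(4040),\psi(4160)\to\gamma\chi_J'$, which give BES access to the 2P
multiplet. For example, a published estimate of 172~keV for
$\psi(4160)\to\gamma\chi_0'$ becomes the interval 81--194~keV, valid for all
potentials with the same quark mass and multiplet centroids.
\end{abstract}

\maketitle

\section{Introduction}

The 2P charmonium multiplet has been under discussion since the discoveries
of the X(3872) \cite{Choi} and the Z(3930) \cite{Uehara}, and its membership
is still not settled \cite{Brambilla}. Barnes \cite{Barnes} proposed to
identify these states at BES through the E1 decays of the $\psi(4040)$ and
$\psi(4160)$, taken to be the $3^3$S$_1$ and $2^3$D$_1$ $c\bar c$ levels. He
predicted partial widths between 8 and 172~keV, using the Coulomb plus linear
wavefunctions of Ref.~\cite{BGS}.

Such widths have since been evaluated in other potentials, including screened
ones (see for example Ref.~\cite{Deng}). Nonrelativistic models fitted to the
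same states usually agree, except where radial nodes cause large cancellations
\cite{EGMR}. These cancellations can be complete. Grant and Rosner
\cite{Grant} found that the 3S$\to$1P amplitude vanishes in one particular
power-law potential. Since the 3S, 2D and 2P wavefunctions all have nodes, it
is natural to ask how far the predictions of Ref.~\cite{Barnes} depend on the
potential.

Potential-independent answers are known for the lowest levels. Jackson
\cite{Jackson} used dipole sum rules to bound $\chi_J\to\gamma J/\psi$ from
both sides. Bertlmann and Martin \cite{BM} bounded radii and kinetic energies
by level spacings. Further results on dipole integrals are collected in
Ref.~\cite{GM}, and Ref.~\cite{Plott} is a recent continuation of this
program. For a radially excited state the sum rule contains emission and
absorption terms of opposite sign, and by itself it limits neither. We know of
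no earlier two-sided bound, in terms of levels alone, that applies to an
arbitrary radial excitation in an arbitrary potential.

Here we derive such a bound. The upper limit follows from adding the known sum
rules over the lower levels. The lower limit is our main result. It rests on a
reversed Cauchy--Schwarz inequality, which the level ordering imposes on the
two wavefunctions.

We work in the framework of Ref.~\cite{Barnes}: a single $c\bar c$ channel,
nonrelativistic kinetic energy, one local potential for all spin-triplet
states, and the leading E1 operator. Relativistic corrections, spin-orbit
distortions of the wavefunctions and open-charm components can be large in
charmonium, and we do not bound them.

\section{Charmonium E1 Strengths}

Let $V$ be continuously differentiable for $r>0$, with $rV$ bounded near the
origin and $V\to+\infty$ at large $r$. In the derivations we set
$\hbar=2\mu=1$, where $\mu$ is the reduced mass. The radial Hamiltonians for
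angular momenta $l$ and $l+1$ are
\begin{equation}
H=-\frac{d^2}{dr^2}+\frac{l(l+1)}{r^2}+V,\qquad \bar H=H+A,
\end{equation}
where $A=c/r^2$ and $c=2l+2$. Their eigenvalues are $E_n$ and $\bar E_n$, with
$n=1$ the nodeless state. The normalized reduced wavefunctions are $u_n$ and
$v_n$, chosen positive near the origin.

We use the following standard facts. The levels are simple and $E_n<\bar E_n$.
The wavefunctions behave as $r^{l+1}$ and $r^{l+2}$ at the origin, and they
decay exponentially together with their derivatives. By Hardy's inequality $H$
and $\bar H$ have the same form domain, which contains $ru_n$ and $rv_n$.

The dipole integrals and the signed, dimensionless strengths are
\begin{equation}
X_{mn}=\int_0^\infty\! r\,v_m u_n\,dr,\quad
F_{mn}=2\mu(\bar E_m-E_n)X_{mn}^2 .
\end{equation}
The transition 2D$\to$2P corresponds to $F_{22}$ with $l=1$, and 3S$\to$2P to
$F_{23}$ with $l=0$.

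\subsection{The Limits}

Fix $N\ge1$. Our only dynamical assumption is the level ordering
\begin{equation}
\bar E_{N-1}<E_N<\bar E_N<E_{N+1},
\label{order}
\end{equation}
with $\bar E_0=-\infty$. This can be read off the spectrum. It also holds
automatically if $\nabla^2V>0$ for $r>0$ \cite{BGM}.

Let $\varphi=(1+\sqrt5)/2$, and define
\begin{equation}
\begin{split}
\omega&=\bar E_N-E_N,\\
\delta_-&=\min(E_N-\bar E_{N-1},\,\varphi\omega),\\
\delta_+&=\min(E_{N+1}-\bar E_N,\,\varphi\omega),
\end{split}
\label{gaps}
\end{equation}
\begin{equation}
\eta=\frac{\varphi^5\,\omega\,\delta_-\delta_+}
{(\omega+\delta_-)(\omega+\delta_+)(\omega+\delta_-+\delta_+)} .
\label{eta}
\end{equation}
One has $\eta=1$ when both neighboring gaps are at least $\varphi\omega$, and
$\eta=0.92$ for equally spaced levels.

\medskip
\noindent{\bf Theorem.} {\it For every potential satisfying
Eq.~(\ref{order}),}
\begin{gather}
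(2l+2)\,\eta<F_{NN}\le 2N+2l+1,\label{main1}\\
0<|F_{N,N+1}|\le 2N,\label{main2}
\end{gather}
{\it and $X_{NN}>0>X_{N,N+1}$. Either upper limit is attained if and only if
$V=V_0+\kappa r^2$.}

\medskip
For $N=1$ and $l=0$ the upper limits are contained in Jackson's argument
\cite{Jackson}. The theorem also covers screened potentials that tend to a
constant above $E_{N+1}$. The continuum then enters Eq.~(\ref{cut}) below with
the same signs as the high discrete levels, and the other steps are unchanged.

\subsection{The Upper Limits}

Integration by parts gives $\langle ru_n|H-E_n|ru_n\rangle=1$ and
$\langle rv_m|\bar H-\bar E_m|rv_m\rangle=1$. Since $rAr=c$, completeness
gives the partial-wave sum rules \cite{BS}
\begin{equation}
\sum_m F_{mn}=2l+3,\qquad \sum_n F_{mn}=2l+1 .
\label{wigner}
\end{equation}
Both series converge absolutely. Add the first over $n\le N$ and subtract the
second summed over $m\le M$. Transitions among the included levels cancel, as
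they do for a closed atomic shell, and we obtain
\begin{multline}
\sum_{n\le N,\;m>M}F_{mn}\;-\sum_{m\le M,\;n>N}F_{mn}\\
=(2l+3)N-(2l+1)M .
\label{cut}
\end{multline}

For $M=N$ or $M=N-1$, Eq.~(\ref{order}) makes every term of the first sum
nonnegative and every term of the second nonpositive. The left side is
therefore a sum of absolute values. For $M=N$ it contains $|F_{N,N+1}|$ and
equals $2N$. For $M=N-1$ it contains $F_{NN}$ and equals $2N+2l+1$. This
proves the upper limits. In an oscillator $ru_n$ is a combination of $v_n$ and
$v_{n-1}$ alone, so both are attained.

Conversely, equality in either limit requires $X_{mn}=0$ for $n\le N<m$. Let
$\mathcal U$ be the span of $u_1,\dots,u_N$, and $\mathcal V$ that of
$v_1,\dots,v_N$. Then $r\,\mathcal U=\mathcal V$. With $a=-d/dr+(l+1)/r$ one
has the differential identities
\begin{equation}
\bar Hr-rH=2a,\qquad \bar Ha-aH=V' .
\end{equation}
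The first gives $a\,\mathcal U\subset\mathcal V$, and the second then gives
$V'\mathcal U\subset r\,\mathcal U$. Multiplication by $V'/r$ thus maps the
finite-dimensional space $\mathcal U$ into itself. If $p$ is the
characteristic polynomial of this map, then $p(V'/r)u_1=0$. Since $u_1$ has no
nodes and $V'/r$ is continuous, $V'/r$ is constant.

\subsection{Signs of the Amplitudes}

Let $v=v_N$, and let $u$ be either $u_N$ or $u_{N+1}$, with energy $E$. The
Wronskian $W=uv'-u'v$ satisfies $W(0)=0$ and
\begin{equation}
W'=q\,uv,\qquad q=A-(\bar E_N-E).
\label{wr}
\end{equation}
We claim that
\begin{equation}
W(r)>0\quad\hbox{for all } r>0 .
\label{wpos}
\end{equation}
This is a statement of relative oscillation theory (compare Ref.~\cite{GST}),
and we give a direct proof.

By Eq.~(\ref{wr}), $W>0$ near the origin. Suppose that $W(s)=0$ for some
$s>0$. Then $u$ on $r<s$ joins smoothly to a nonzero multiple of $v$ on $r>s$.
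The joined function is a zero mode of
\begin{equation}
L_s=H-E+q\,\Theta(r-s),
\end{equation}
where $\Theta$ is the step function. Let $\lambda_k$ denote the $k$th
eigenvalue of an operator. It decreases strictly if the potential is lowered
on an interval and raised nowhere.

\subsubsection{$u=u_{N+1}$}

Here $q>0$, so $L_s$ lies between $H-E_{N+1}$ and $\bar H-\bar E_N$ and
differs from both on an interval. Hence
$\lambda_N(L_s)<0<\lambda_{N+1}(L_s)$, which excludes a zero mode. This proves
Eq.~(\ref{wpos}) in the present case.

The function $r/q$ is increasing, because $q$ is positive and decreasing.
Integration by parts gives
\begin{equation}
X_{N,N+1}=\int_0^\infty\frac rq\,W'dr
=-\int_0^\infty\Big(\frac rq\Big)'W\,dr<0 .
\end{equation}
This completes the proof of Eq.~(\ref{main2}).

\subsubsection{$u=u_N$}

Here $q=A-\omega$, which is positive for $r<r_0$ and negative for $r>r_0$,
where $r_0^2=c/\omega$. If $s\ge r_0$, then $L_s$ is obtained by lowering
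$H-E_N$ on $r>s$. If $s\le r_0$, it is obtained by lowering $\bar H-\bar E_N$
on $r<s$. In both cases $\lambda_N(L_s)<0$. On the other hand $q>-\omega$
implies $L_s\ge H-\bar E_N$, so that
$\lambda_{N+1}(L_s)\ge E_{N+1}-\bar E_N>0$. Again there is no zero mode, and
Eq.~(\ref{wpos}) follows.

\subsection{An Overlap Inequality}

From now on $u=u_N$ and $v=v_N$. We write $\langle g\rangle=\int g\,uv\,dr$,
$\langle g\rangle_u=\int g\,u^2dr$ and $\langle g\rangle_v=\int g\,v^2dr$. In
this subsection $\delta_\pm$ are any numbers with
$0<\delta_-\le E_N-\bar E_{N-1}$ and $0<\delta_+\le E_{N+1}-\bar E_N$. Define
\begin{equation}
\Omega_\pm=\omega+\delta_\pm,\quad
\Delta=\omega+\delta_-+\delta_+,\quad
\tau=\frac{\delta_-\delta_+}{\Omega_-\Omega_+},
\end{equation}
\begin{equation}
Q=\Delta+A,\qquad g_0=\frac{\Delta-A}{\Delta+A}.
\end{equation}

\medskip
\noindent{\bf Lemma.} {\it If $g$ is measurable and $g_0(r)\le g(r)\le1$ for
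all $r$, then $\langle g\rangle\ge\sqrt\tau$.}

\medskip
Bounding eigenvector overlaps by eigenvalues is an old idea
\cite{Weinberger}, and our first step is an eigenvalue count of
Birman--Schwinger type. Bounds that require a semidefinite perturbation to be
smaller in norm than the gap \cite{Seelmann} do not apply here, since $A$ is
unbounded.

\subsubsection{Counting Negative Directions}

First take $\delta_\pm$ strictly smaller than the corresponding gaps. The
operator $B=H-\bar E_N-\delta_+$ is invertible and has exactly $N$ negative
eigenvalues. The operator
\begin{equation}
B+Q=\bar H-(E_N-\delta_-)
\end{equation}
is negative definite on the span $\mathcal V_0$ of $v_1,\dots,v_{N-1}$. For
$f\in\mathcal V_0$ both $Qf$ and $Bf$ are square integrable, since $f=O(r^2)$
at the origin.

We show that the bounded operator $K=B^{-1}+Q^{-1}$ cannot be negative
definite on a two-dimensional space $\mathcal Y$. Consider the quadratic form
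\begin{equation}
J(z_1,z_2)=\langle z_1|B^{-1}|z_1\rangle+\langle z_2|Q^{-1}|z_2\rangle
\end{equation}
on pairs of square-integrable functions. Since $Q^{-1}\ge0$, a space on which
$J$ is negative definite has dimension at most $N$. For $y\in\mathcal Y$ and
$f\in\mathcal V_0$ the cross terms cancel in
\begin{equation}
J(y+Bf,\,-y+Qf)=\langle y|K|y\rangle+\langle f|B+Q|f\rangle .
\end{equation}
This would be negative unless $y=f=0$. Then $J$ would be negative definite on
a space of dimension $2+(N-1)=N+1$, which is impossible.

\subsubsection{The Reversed Cauchy--Schwarz Inequality}

The radial equations give $Bu=-\Omega_+u$ and $Bv=-(Q-\Omega_-)v$. Take
\begin{equation}
y_1=u,\qquad y_2=(Q-\Omega_-)v/\Omega_- .
\end{equation}
Then $B^{-1}y_2=-v/\Omega_-$, so $Ky_2=-Q^{-1}v$. The matrix
$\langle y_i|K|y_j\rangle$ is
\begin{equation}
-\begin{pmatrix}
\Omega_+^{-1}-\langle Q^{-1}\rangle_u&\langle Q^{-1}\rangle\\[2pt]
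\langle Q^{-1}\rangle&\Omega_-^{-1}-\langle Q^{-1}\rangle_v
\end{pmatrix}.
\end{equation}
Its diagonal entries are negative, because $Q>\Delta>\Omega_\pm$. The matrix
is not negative definite, so its determinant is at most zero.

Put $h=A/Q$, so that $0<h<1$ and $\Delta/Q=1-h$. Multiplying the determinant
inequality by $\Delta^2$ gives
\begin{equation}
\langle1-h\rangle^2\ge
\Big(\frac{\delta_-}{\Omega_+}+\langle h\rangle_u\Big)
\Big(\frac{\delta_+}{\Omega_-}+\langle h\rangle_v\Big).
\end{equation}
By continuity this also holds when $\delta_\pm$ equal the gaps. Using
$(a_1+b_1)(a_2+b_2)\ge(\sqrt{a_1a_2}+\sqrt{b_1b_2})^2$, we find
\begin{equation}
|\langle1-h\rangle|\ge\sqrt\tau+\sqrt{\langle h\rangle_u\langle h\rangle_v}.
\label{rcs}
\end{equation}

Since $g_0=1-2h$, the hypothesis on $g$ says that $|g-(1-h)|\le h$. The
ordinary Cauchy--Schwarz inequality then gives
\begin{equation}
|\langle g\rangle-\langle1-h\rangle|\le
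\sqrt{\langle h\rangle_u\langle h\rangle_v}.
\end{equation}
Together with Eq.~(\ref{rcs}), this shows that
$|\langle g\rangle|\ge\sqrt\tau$ for every admissible $g$, and that all these
integrals have the same sign. The choice $g=1$ is always admissible. The
common sign is therefore that of the overlap $\langle1\rangle$, and does not
depend on $\delta_\pm$.

\subsubsection{The Sign of the Overlap}

To determine this sign we may choose $\delta_-=\delta_+$. Then
$\sqrt\tau=(\Delta-\omega)/(\Delta+\omega)$, and
\begin{equation}
g_0-\sqrt\tau=-\frac{2\Delta}{\Delta+\omega}\,\frac qQ .
\end{equation}
Since $1/Q$ is increasing, Eqs.~(\ref{wr}) and (\ref{wpos}) give
\begin{equation}
\langle g_0\rangle-\sqrt\tau\,\langle1\rangle
=\frac{2\Delta}{\Delta+\omega}\int_0^\infty\Big(\frac1Q\Big)'W\,dr>0 .
\end{equation}
As $\langle1\rangle\ge-1$, it follows that $\langle g_0\rangle>-\sqrt\tau$.
Because $|\langle g_0\rangle|\ge\sqrt\tau$, the sign must be positive. This
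proves the lemma.

\subsection{The Lower Limit}

Now take $\delta_\pm$ from Eq.~(\ref{gaps}). In the variable
$x=r\sqrt{\Delta/c}$ we have $g_0=(x^2-1)/(x^2+1)$. The ratio $g_0/x$ is
largest where $x^4-4x^2-1=0$, that is at $x^2=2+\sqrt5=\varphi^3$. Its value
there is $\varphi^{-5/2}$. Therefore
\begin{equation}
g_0(r)\le r/R,\qquad R^2=\varphi^5c/\Delta ,
\end{equation}
and the function $g=\min(r/R,1)$ satisfies the hypothesis of the lemma.
Splitting the dipole integral at $R$, we obtain
\begin{equation}
X_{NN}=R\,\langle g\rangle+\int_R^\infty(r-R)\,uv\,dr .
\label{split}
\end{equation}

The last integral is positive, in spite of the nodes. To see this, note that
$\Delta\le(1+2\varphi)\omega=\varphi^3\omega$, so $R\ge\varphi r_0>r_0$. For
$r\ge R$ the function
\begin{equation}
P(r)=\frac{r-R}{\omega-A}
=\frac1\omega\cdot\frac{r-R}{r-r_0}\cdot\frac{r^2}{r+r_0}
\end{equation}
is a product of nonnegative increasing factors, and $P(R)=0$. By
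Eqs.~(\ref{wr}) and (\ref{wpos}),
\begin{equation}
\int_R^\infty\!(r-R)\,uv\,dr=-\!\int_R^\infty\! PW'dr
=\int_R^\infty\! P'W\,dr>0 .
\end{equation}
Equation~(\ref{split}) and the lemma now give $X_{NN}>R\sqrt\tau$. Hence
$F_{NN}>\omega R^2\tau=c\,\eta$, which completes the proof of the theorem.

For comparison, the second sum rule in Eq.~(\ref{wigner}), combined with
Eq.~(\ref{cut}) at level $N-1$, gives $F_{NN}\ge2l+3-2N$. That is useful for
$N=1$, but it is empty for $N>l+1$. The bound in Eq.~(\ref{main1}) does not
weaken as nodes are added.

\subsection{The Rigid Rotor Limit}

Concentric thin shells show how much room is left in the lower limits.
Prescribe any finite list $e_1<\bar e_1<e_2<\bar e_2<\cdots$ with at least
$N+1$ pairs. Let $\rho_n^2=c/(\bar e_n-e_n)$, changing the list arbitrarily
little if necessary to make these radii distinct. Let $I_n$ be disjoint closed
intervals of length $\epsilon$ centered on $\rho_n$.

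Take $V=V_\epsilon+\Lambda\chi$. Here $V_\epsilon$ is smooth and bounded, and
equals $e_n-l(l+1)/\rho_n^2-\pi^2/\epsilon^2$ on $I_n$. The smooth function
$\chi\ge0$ on $[0,\infty)$ vanishes exactly on the $I_n$ and equals $r^2$ at
large $r$.

As $\Lambda\to\infty$, monotone convergence of forms \cite{Simon} shows that
the low levels and wavefunctions tend to those of the Dirichlet problem on the
$I_n$. The dipole integrals converge too, since $\Lambda\int\chi u_n^2$ and
$\Lambda\int\chi v_n^2$ stay bounded. If we then let $\epsilon\to0$, the levels
tend to $e_n$ and $\bar e_n$. The functions $u_n$ and $v_n$ concentrate at
$\rho_n$ with the same profile. Consequently
\begin{equation}
F_{NN}\to2l+2,\qquad F_{N,N+1}\to0 .
\end{equation}

It follows that no lower bound that depends continuously on finitely many
levels of $H$ and $\bar H$ can exceed $2l+2$. When both gaps are larger than
$\varphi\omega$ our bound is the exact infimum, so the constant $\varphi^5$
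cannot be increased. For smaller gaps the bound is within a factor $\eta$ of
the best possible one, which we have not determined. The example also shows
that these levels alone cannot supply a positive numerical lower limit in
Eq.~(\ref{main2}).

\section{Implications for BES}

The E1 width used in Refs.~\cite{Barnes,BGS} is
\begin{equation}
\Gamma=\frac43\,e_c^2\,\alpha\;C\,X^2\,k^3\,\frac{E_f}{M_i},
\label{width}
\end{equation}
where $e_c=2/3$, $k=(M_i^2-M_f^2)/2M_i$ and $E_f=M_i-k$. The angular factor is
$C_S=(2J+1)/9$ for $^3$S$_1\to{}^3$P$_J$. For $^3$D$_1\to{}^3$P$_J$ it is
$C_D=2/9$, $1/6$ and $1/90$ for $J=0$, $1$ and $2$.

The theorem refers to spin-triplet centroids, which are not all known from
experiment. For a direct comparison with Ref.~\cite{Barnes} we take them from
the nonrelativistic spectrum of Ref.~\cite{BGS}, together with
$2\mu=m_c=1.4794$~GeV. In MeV they are
\begin{equation}
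\begin{array}{lll}
{\rm 2S}:3672, & {\rm 3S}:4072, & {\rm 4S}:4406,\\
{\rm 1P}:3524, & {\rm 2P}:3943, & {\rm 3P}:4289,\\
{\rm 1D}:3800, & {\rm 2D}:4159. &
\end{array}
\label{cog}
\end{equation}
The limits below hold for every potential with this quark mass and these
levels, and are obtained from them by arithmetic alone. The kinematic factors
in Eq.~(\ref{width}) use initial masses of 4040 and 4159~MeV and the final
masses of Ref.~\cite{Barnes}. They are easily rescaled for other 2P
candidates.

\begin{table}[h]
\caption{E1 partial widths in keV. The last column gives limits valid for any
potential with the centroids of Eq.~(\ref{cog}), rounded outward.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
Initial State & Final State & Ref.~\cite{Barnes} & Any Potential\\
\colrule
$\psi(4040)$ & $\chi_2'(3929)$ & 56  & $<65$\\
             & $\chi_1'(3940)$ & 25  & $<29$\\
             & $\chi_0'(3940)$ & 8.3 & $<9.5$\\
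$\psi(4160)$ & $\chi_2'(3929)$ & 9.9 & 4.6--11.2\\
             & $\chi_1'(3940)$ & 129 & 60--146\\
             & $\chi_0'(3940)$ & 172 & 81--194\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{$\psi(4040)$}

For 3S$\to$2P we have $l=0$, $N=2$ and a level spacing of 129~MeV.
Equation~(\ref{main2}) limits the dipole integral $X_S$ to
\begin{equation}
0<X_S^2\le\frac{4}{m_c\,(0.129~{\rm GeV})}<21.0~{\rm GeV}^{-2}.
\end{equation}
The corresponding widths are given in Table~\ref{tab}. The predictions of
Ref.~\cite{Barnes} already reach about 87\% of the upper limit. A search for
$\psi(4040)\to\gamma\chi_2'$ should therefore not expect a different potential
to give an appreciably larger signal.

\subsection{$\psi(4160)$}

For 2D$\to$2P we have $l=1$ and $N=2$. The spacings are $\omega=216$~MeV,
$\delta_-=143$~MeV and $\delta_+=130$~MeV, which give $\eta=0.733$.
Equation~(\ref{main1}) becomes $2.93<F_{22}\le7$, or
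\begin{equation}
9.17~{\rm GeV}^{-2}<X_D^2<21.91~{\rm GeV}^{-2}.
\end{equation}
No choice of potential can reduce the three widths of Ref.~\cite{Barnes} by
more than a factor of 2.2, or raise them by more than about 13\%. Within the
single-channel description, the $\psi(4160)$ must therefore have large E1
couplings to the $\chi_0'$ and $\chi_1'$.

These conclusions are not very sensitive to the input. If each spacing is
allowed to change by 20~MeV, the limits become $6.9<X_D^2<24.2$ and
$X_S^2<24.9$, in GeV$^{-2}$. At fixed spacings all the limits scale as
$1/m_c$.

\subsection{S--D Mixing}

The $\psi(4040)$ and $\psi(4160)$ may be substantially mixed, and a recent
calculation finds angles near $26^\circ$ \cite{Ke}. Suppose that they are
orthogonal combinations of the $3^3$S$_1$ and $2^3$D$_1$ states. Define the
reduced width $\hat\Gamma=\Gamma/(\frac43e_c^2\alpha k^3E_f/M_i)$. For each
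final state there is a single E1 amplitude, so the interference terms cancel
in the sum
\begin{equation}
\hat\Gamma_J(4040)+\hat\Gamma_J(4160)=C_SX_S^2+C_DX_D^2 .
\end{equation}
For any mixing angle this sum lies in the ranges 2.0--7.2, 1.5--10.7 and
0.10--11.9~GeV$^{-2}$ for $J=0$, $1$ and $2$ respectively. Mixing can thus
suppress $\gamma\chi_0'$ or $\gamma\chi_1'$ at one resonance, but not at both.
The theorem also gives $X_SX_D<0$ in our phase convention, so the sign of the
interference for a given mixing angle does not depend on the potential.

It would be valuable for BES to measure the same radiative mode at both
resonances. Given the spin assignments, centroids and quark mass, a sum
outside these ranges could not be repaired by changing the potential or the
mixing angle. It would point to relativistic effects, or to components other
than the assumed $c\bar c$ levels.

\subsection{Higher States}

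The same limits apply to the next multiplets. If the $\psi(4415)$ is the
$4^3$S$_1$ state, Eqs.~(\ref{main2}) and (\ref{cog}) give
$X^2<34.7$~GeV$^{-2}$ for its decays to the 3P levels. For the subsequent
3P$\to$3S transitions $\eta=0.68$, and Eq.~(\ref{main1}) gives
$4.2<X^2<21.9$~GeV$^{-2}$. These provide tests of $c\bar c$ assignments for
the $C=(+)$ states near 4.3~GeV. The interval widens with $N$ because the
oscillator strength grows while that of the rotor does not. Narrowing it
substantially would require further input, such as the shape of the potential
or the masses in other partial waves.

\end{document}
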